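# Supersymmetric electric-magnetic duality for all spins, with a cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract**

The electric-magnetic duality of the free spin-$(2,5/2)$ multiplet in flat space becomes a manifest symmetry of a local action once the constraints are solved in terms of prepotentials. We extend this result to massless supermultiplets of every spin, with any number $N$ of supersymmetries, in Minkowski and anti-de Sitter space and on any spacelike foliation. De Sitter space is covered for integer spins. The constraints are solved for all spins at once by means of the twistor connection. The resulting action depends only on the conformal class of the background, so that the cosmological constant drops out of it. Supersymmetry is built from two operators on the prepotentials, one algebraic and one of first order, which are adjoint with respect to the action. As a consequence, the action of each multiplet has an $su(2,2|N)$ symmetry that commutes with duality, as well as supersymmetries of higher spin. The action of the infinite tower of all spins is invariant under $osp(1|8)$. Only free fields are treated.

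## 1. Introduction

Electric-magnetic duality is a symmetry of the Maxwell action, and it acts locally once Gauss' law has been solved by a second potential [1]. The same holds for linearized gravity [2] and supergravity [3], where the new variables are called prepotentials. Bunster, Henneaux, Hörtner and Leonard [4] carried out the construction for hypergravity, the spin-$(2,5/2)$ multiplet. They conjectured the form of the prepotentials and of their supersymmetry transformations for higher spins. They also anticipated supersymmetries of higher spin, and asked for the inclusion of a cosmological constant $\Lambda$.

Part of this program has been completed. On the flat slices of Minkowski space, the prepotential action is known for all integer [5] and half-integer [6] spins. For $\Lambda\neq0$ it is known for spin two [7, 8], and the higher spin case is stated as an open problem in [8]. Duality for higher spins on constant curvature backgrounds has been exhibited in terms of spatially nonlocal helicity components [9]. The *equations of motion* of the tower of all spins are known to be invariant under $osp(1|8)$ and its higher spin extension [10]. Vasiliev [11] extended their $sp(8)$ and duality symmetries to the gauge potentials in anti-de Sitter space, again at the level of the equations. More recently, Chen, Joung and Mkrtchyan [12] obtained a covariant duality-symmetric action for spin two in flat space from a connection valued in a representation of the conformal algebra.

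We establish three results.

1. Let $s\geq 3/2$, with $s$ an integer if $\Lambda>0$. On any spacelike foliation, the general solution of the spin-$s$ constraints is, up to a gauge transformation, a differential operator acting on one complex prepotential $Z$. It is given by (4.5).
2. Substitution of this solution in the covariant action gives the local action (6.3), which has the same solutions modulo gauge transformations. It is manifestly invariant under the duality rotation $Z\to e^{i\alpha}Z$, and it depends only on the conformal class of the metric.
3. Every polynomial in the two operators (5.2), which raise and lower the spin, gives a symmetry (6.7) of the sum of these actions. These symmetries act by differential operators. They include the supersymmetry conjectured in [4], its extension to $osp(N|4)$ and $su(2,2|N)$, hypersymmetry, and $osp(1|8)$.

The tools are borrowed. We start from Vasiliev's frame-like action [13] and use Penrose's twistors, together with his spin raising and lowering of field strengths [14]. The recursion that solves the constraints rests on Kostant's theorem [15]. It is the recursion of the Bernstein–Gelfand–Gelfand construction and of three-dimensional conformal higher spin geometry [16]. Complex gauge potentials with twistor indices appear in [11], and the Chern–Simons form (6.2) has a spin-two counterpart in [12]. What is new, to our knowledge, is the reduction of the action for all spins, curvatures and foliations, and the lift of Penrose's operators to mutually adjoint operators on prepotentials.

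Section 2 reviews the covariant theory, and Section 3 identifies its constraints. These are solved in Section 4. Section 5 gives the supersymmetry transformations and their algebra. Section 6 derives the action and proves its invariance, and Section 7 contains comments. Appendix A collects the longer computations. Appendix B treats the low spins.

## 2. Free theory in covariant form

### 2.1 Background

We use the two-spinor conventions of [14], with signature $(+---)$ and $\kappa^A=\epsilon^{AB}\kappa_B$. Spacetime is a region of constant curvature, foliated by spacelike slices $t=\text{const}$. It is the product of an interval with a slice diffeomorphic to $\mathbb R^3$ or $S^3$. The slices are otherwise arbitrary. Actions are taken modulo surface terms. Fields of half-integer spin anticommute, and complex conjugation reverses their order.

The tetrad $e^{AA'}$ defines two-forms $H^{AB}$ and a four-form $\mathrm v$ through

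$$e^{AA'}\wedge e^{BB'}=\epsilon^{A'B'}H^{AB}+\epsilon^{AB}\bar H^{A'B'},\qquad a_{A'B'}\bar H^{A'B'}\wedge b_{C'D'}\bar H^{C'D'}=i\,a_{A'B'}b^{A'B'}\,\mathrm v , \tag{2.1}$$

for symmetric $a$ and $b$. The form $\mathrm v$ is a real constant multiple of the volume form, and we orient spacetime with it.

A twistor is a solution $\zeta=(\omega^A,\pi_{A'})$ of

$$\nabla\omega^A=ie^{AA'}\pi_{A'},\qquad \nabla\pi_{A'}=i\lambda\, e_{AA'}\omega^A,\qquad \lambda=-\Lambda/6 . \tag{2.2}$$

Twistors form a complex four-dimensional space, with the constant Hermitian form

$$\langle\zeta_1,\zeta_2\rangle=\bar\pi_{1A}\,\omega_2^A+\bar\omega_1^{A'}\pi_{2A'} \tag{2.3}$$

of signature $(2,2)$.

### 2.2 Action and gauge symmetries

Set $n=2s$ and $m=n-2$. Let $V_m$ be the space of homogeneous polynomials of degree $m$ in commuting spinors $y^A$ and $w_{A'}$. We call the degree in $y$ the *grade*, write $U_j$ for the part of $U$ of grade $j$, and set $\partial_A=\partial/\partial y^A$. On $V_m$-valued forms, define

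$$D=\nabla+\sigma+\lambda\tau,\qquad \sigma=ie^{AA'}w_{A'}\partial_A,\qquad \tau=ie_{AA'}y^A\frac{\partial}{\partial w_{A'}} . \tag{2.4}$$

The operator $\sigma$ lowers the grade by one and $\tau$ raises it by one. Substituting a twistor for $(y,w)$ turns $D$ into the exterior derivative. Hence $D^2=0$, and closed one-forms and two-forms are exact, both in spacetime and on a slice.

The form (2.3) induces a Hermitian form $\langle U,V\rangle$ on $V_m$, which is preserved by $D$. To compute it, one conjugates the coefficients of $U$, replaces $y^A$ by $\partial/\partial w_{A'}$ and $w_{A'}$ by $\partial_A$, and acts on $V$. Wedge products are understood. This form pairs grade $j$ with grade $m-j$.

Suppose that $\lambda\neq0$. The case $\lambda=0$ is treated in Appendix A.4. The antilinear map

$$\rho(\omega^A,\pi_{A'})=|\lambda|^{-1/2}(\bar\pi^A,\ \lambda\bar\omega_{A'}) \tag{2.5}$$

preserves (2.2), and $\rho^2=\operatorname{sgn}\lambda$. The conjugation $U^\rho=\overline{U\circ\rho}$ therefore commutes with $D$. It exchanges the grades $j$ and $m-j$. It is an involution if $\lambda>0$ or $m$ is even, which we assume whenever it is used.

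The invariant bilinear form $(U,V)=\langle U^\rho,V\rangle$ pairs equal grades. Since $\langle\rho\zeta_1,\zeta_2\rangle$ is antisymmetric, this form has symmetry $(-1)^m$. It is thus symmetric on fields with the statistics of spin $s$.

A massless field of spin $s\geq3/2$ is a $V_m$-valued one-form $W=W^\rho$. Its curvature $R=DW$ is invariant under $\delta W=D\varepsilon$. Vasiliev's action [13] reads, in our normalization,

$$I_s[W]=-\frac i4\int (R,\Gamma R),\qquad \Gamma U_j=\operatorname{sgn}(2j-m)\,U_j . \tag{2.6}$$

It is equivalent to the Fronsdal or Fang–Fronsdal action. The Fronsdal field is contained in $W_{s-1}$, and the Fang–Fronsdal field in $W_{s-1/2}$.

### 2.3 Equations of motion

To a symmetric spinor $\phi_{A_1\dots A_n}$ we associate

$$\phi(y)=\frac1{n!}\phi_{A_1\dots A_n}y^{A_1}\cdots y^{A_n},\qquad F[\phi]=H^{AB}\partial_A\partial_B\phi . \tag{2.7}$$

The central on-shell theorem ([13]; [11, Section 3]) concerns the equation

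$$R=F[\phi]+F[\phi]^\rho . \tag{2.8}$$

It states that (2.8) expresses the Weyl spinor $\phi$ and, up to algebraic gauge transformations, the auxiliary components of $W$ through the Fronsdal or Fang–Fronsdal field. On that field it imposes exactly the usual equations of motion.

One has $\tau F=0$. One also has $\sigma F=0$, because $e^{CC'}\wedge H^{AB}$ has no part symmetric in $ABC$. Hence $DF=\nabla F$ has grade $m$. It vanishes if and only if

$$\nabla^{A_1A'}\phi_{A_1\dots A_n}=0 . \tag{2.9}$$

This equation follows from (2.8) and $DR=0$, since $DF^\rho$ has grade $0\neq m$. Electric-magnetic duality is the rotation $\phi\to e^{i\alpha}\phi$.

## 3. Hamiltonian form

Bold letters denote pull-backs to the slices. A dot denotes the time derivative in a $D$-constant basis of $V_m$. With $W=\mathbf W+W_t\,dt$, the action takes the first-order form

$$I_s=-\frac i2\int dt\wedge(\dot{\mathbf W}-\mathbf DW_t,\ \Gamma\mathbf R). \tag{3.1}$$

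The constraints are the components of (2.8) that contain no time derivative,

$$\mathbf D\mathbf W=\mathbf F[\phi]+\mathbf F[\phi]^\rho\quad\text{for some }\phi . \tag{3.2}$$

Applying $\mathbf D$ and separating the grades gives the Gauss law

$$\mathbf D\mathbf F[\phi]=0 . \tag{3.3}$$

Thus (3.2) contains the constraints $\mathbf D\Gamma\mathbf R=0$ enforced by the multiplier $W_t$, together with the spatial equations for the auxiliary fields. We show in Section 6.2 that there are no further constraints.

## 4. Solving the constraints: prepotentials

### 4.1 The prepotential and its Cotton tensor

This subsection applies to all $\lambda$ and all $n\geq2$. A *prepotential of rank $n$* is a spinor $Z_A{}^{A_2'\dots A_n'}$, symmetric in its primed indices, taken modulo

$$t_A{}^{(A_2'}\eta^{A_3'\dots A_n')},\qquad t_{AA'}=\nabla_{AA'}t .$$

It has a unique representative $t_{AA_1'}z^{A_1'\dots A_n'}$ with $z$ symmetric, and so it has $2s+1$ complex components. These correspond to the two symmetric tensors modulo traces, or to the tensor-spinor modulo $\gamma$-traces, of [4–6].

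The grade-zero part of any $V_m$-valued one-form $X$ on a slice can be written as

$$X_0=i\,e^{AA'}Z_{AA'}{}^{B_1'\dots B_m'}w_{B_1'}\cdots w_{B_m'}+\sigma\xi_1 , \tag{4.1}$$

where the last term contains the trace on the primed indices. Since $dt$ pulls back to zero, $Z$ is determined up to the equivalence above. We call it the prepotential of $X$.

On a spacelike slice, the algebraic operator $\sigma$ has the following properties (Appendix A.1).

- (a) A one-form of grade $j\geq1$ annihilated by $\sigma$ is $\sigma$-exact.
- (b) A two-form of grade $j<m$ annihilated by $\sigma$ is $\sigma$-exact.
- (c) A two-form of grade $m$ annihilated by $\sigma$ equals $\mathbf F[\phi]$ for a unique $\phi$.

Call a complex one-form $X$ *normal* if $\mathbf DX=\mathbf F[\phi]$ for some $\phi$.

*Every $Z$ is the prepotential of a normal one-form $X[Z]$ that depends locally on $Z$.* Take $X_0$ from (4.1) with $\xi_1=0$, and set

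$$X_{j+1}=-\sigma^{-1}\left(\nabla X_j+\lambda\tau X_{j-1}\right),\qquad 0\leq j<m . \tag{4.2}$$

Here $X_{-1}=0$, all forms are pulled back, and $\sigma^{-1}$ is a rotation-covariant right inverse of $\sigma$ on its image.

To see that (4.2) makes sense, suppose that $G=\mathbf D(X_0+\dots+X_j)$ vanishes in the grades below $j$. This is true for $j=0$. The bracket in (4.2) is $G_j$, and $\mathbf DG=0$ gives $\sigma G_j=0$. If $j<m$, then $G_j$ is $\sigma$-exact by (b), and adding $X_{j+1}$ cancels it. If $j=m$, property (c) gives

$$\mathbf DX[Z]=\nabla X_m+\lambda\tau X_{m-1}=\mathbf F\big[C[Z]\big]. \tag{4.3}$$

This equation defines the *Cotton tensor* $C[Z]$. It contains at most $2s-1$ derivatives of $Z$, all tangent to the slice.

*Two normal one-forms with the same prepotential differ by an exact form.* Let $X$ be their difference. Then $X_0=\sigma\xi_1$, which is removed by subtracting $\mathbf D\xi_1$. If the lowest remaining grade is $j\geq1$, normality gives $\sigma X_j=0$, because $j-1<m$. By (a), $X_j=\sigma\xi_{j+1}$, and we subtract $\mathbf D\xi_{j+1}$. At $j=m$, property (a) gives $X_m=0$.

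It follows that $C[Z]$ does not depend on the choice of $\sigma^{-1}$. Moreover, every normal $X$ with prepotential $Z$ obeys $\mathbf DX=\mathbf F[C[Z]]$. The ordinary Poincaré lemma now gives two properties.

- $C[Z]=0$ if and only if $X[Z]$ is exact. By (4.1), the gauge symmetries of the prepotential are therefore exactly
$$\delta Z_A{}^{A_2'\dots A_n'}=\nabla_A{}^{(A_2'}\xi^{A_3'\dots A_n')}+t_A{}^{(A_2'}\eta^{A_3'\dots A_n')} . \tag{4.4}$$
- $\phi$ obeys the Gauss law (3.3) if and only if $\phi=C[Z]$ for some $Z$. Indeed, a closed $\mathbf F[\phi]$ equals $\mathbf DX$ for some $X$, and this $X$ is normal.

### 4.2 Bosonic and fermionic constraints

*The general solution of the constraints (3.2) is*

$$\boxed{\ \mathbf W=X[Z]+X[Z]^\rho+\mathbf Du,\qquad u=u^\rho .\ } \tag{4.5}$$

This expression solves (3.2) by (4.3). Conversely, (3.2) implies (3.3), so that $\phi=C[Z]$. The real one-form $\mathbf W-X[Z]-X[Z]^\rho$ is then closed, hence exact.

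For $\lambda>0$, let $*$ denote the conjugation $U\mapsto U^\rho$ evaluated at $\lambda=1$. In components, (4.5) reads

$$\mathbf W_j=X_j+\lambda^{\,j-m/2}(X_{m-j})^*+(\mathbf Du)_j . \tag{4.6}$$

For hypergravity in anti-de Sitter space, the graviton is therefore $X_1+X_1^*$ with $m=2$, and the spin-$5/2$ field is $X_2+\sqrt\lambda\,X_1^*$ with $m=3$. They contain one and two derivatives of their prepotentials, as in [4]. The term in $\sqrt\lambda$ carries the opposite duality phase. When $\Lambda\neq0$, duality is thus a chirality rotation of the fermionic prepotential but not of the fermionic field.

### 4.3 Evolution

We say that a time-dependent prepotential is *on shell* if $\phi=C[Z]$ obeys (2.9). In that case write $F[\phi]=\mathbf F+dt\wedge F_t$. The equation $DF=0$ states that $\dot X-F_t$ is $\mathbf D$-closed, hence equal to some $\mathbf DX_t$. The spacetime one-form $\hat X=X[Z]+X_t\,dt$ then obeys

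$$D\hat X=F[\phi], \tag{4.7}$$

and $W=\hat X+\hat X^\rho$ solves (2.8). Conversely, a solution of (2.8) has an on-shell prepotential by (4.5). Both $W$ and $Z$ are determined by $\phi$ up to their gauge transformations, so the two sets of gauge classes are in bijection.

### 4.4 Weyl invariance and flat slices

Under a Weyl rescaling of the metric, the spinor $\omega^A$ of a twistor and the form (2.3) are unchanged, while $\pi_{A'}$ shifts by a term linear in $\omega^A$ [14]. We may therefore regard $V_m$ as the space of polynomials on one fixed twistor space.

At a point $x$, the grade-zero part of a polynomial is its restriction to the twistors with $\omega(x)=0$. The polynomials of grade $m$ are those that depend only on $\omega(x)$. Both notions are Weyl invariant, and $e^{AA'}$ and $H^{AB}$ are at most rescaled. Hence normal one-forms, their prepotentials and the two-forms $F[C[Z]]$ depend only on the conformal class of the metric and on the foliation.

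Every constant curvature metric is locally conformal to $\frac12(dt^2-d\vec x^{\,2})$. On the slices of such a chart the formulas become explicit. Identify an upper primed index with a lower unprimed one, so that $Z$ is a symmetric element of $(\mathbb C^2)^{\otimes n}$. As $2\times2$ matrices, $i\nabla_{AA'}=i\partial_t+p$ and $i\nabla^{AA'}=i\partial_t-p$, where $p=-i\vec\sigma\cdot\vec\partial$. With $k^2=-\Delta$, one finds (Appendix A.3)

$$C=\frac{(p+k)^{\otimes n}-(p-k)^{\otimes n}}{2k}. \tag{4.8}$$

Only even powers of $k$ occur. This is the known Cotton operator of flat space [5, 6, 17].

## 5. Supersymmetry transformations of the prepotentials

### 5.1 Raising and lowering the spin

For every twistor $\zeta$, the operators

$$\partial_\zeta=\omega^A\partial_A+\pi_{A'}\frac{\partial}{\partial w_{A'}},\qquad \ell_\zeta=\bar\pi_Ay^A+\bar\omega^{A'}w_{A'} \tag{5.1}$$

commute with $D$. Since $\partial_\zeta F[\phi]=F[\omega^A\partial_A\phi]$, the first one maps normal one-forms to normal one-forms. We define

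$$(\mathsf r_\zeta Z)_A{}^{A_2'\dots A_{n+1}'}=Z_A{}^{(A_2'\dots A_n'}\,\bar\omega^{A_{n+1}')},\qquad \mathsf l_\zeta Z=\text{the prepotential of }\partial_\zeta X[Z]. \tag{5.2}$$

The operator $\mathsf r_\zeta$ is algebraic. The operator $\mathsf l_\zeta$ involves only $X_0$ and $X_1$, so it is of first order and contains no time derivative. On flat slices it reads

$$(\mathsf l_\zeta Z)_{A_2\dots A_n}=\omega^B\big((p_1+p_2)Z\big)_{B(A_2\dots A_n)}+(n-2)\,\pi^BZ_{BA_2\dots A_n}, \tag{5.3}$$

where $p_i$ acts on the $i$-th index and $\pi^B$ stands for $\pi_{B'}$ (Appendix A.3).

Appendix B extends these definitions to all ranks $n\in\mathbb Z$. Rank $1$ is a Weyl fermion and rank $0$ is a complex scalar. A field of rank $-n$ is the complex conjugate of an independent field of rank $n$.

The effect on $\phi=C[Z]$ is

$$C[\mathsf l_\zeta Z]=\omega^A\partial_A\phi,\qquad C[\mathsf r_\zeta Z]=(\bar\pi_Ay^A)\,\phi+\frac{i}{n+1}\,\bar\omega^{A'}y^A\nabla_{AA'}\phi . \tag{5.4}$$

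The first formula holds by construction. The second holds on shell and is proved in Appendix A.2. These are Penrose's spin lowering and raising operations, which map solutions to solutions.

To compute their algebra, we use Weyl invariance to go to a flat metric. There, the solutions of all ranks are in one-to-one correspondence with the formal power series $\Phi(x;y,\bar y)$ that obey $i\nabla_{AA'}\Phi=\partial_A\bar\partial_{A'}\Phi$. The fields are the coefficients of $\Phi(x;y,0)$ and $\Phi(x;0,\bar y)$ ([10]; [11, Section 2]). By (2.2), the operators

$$\omega^A\partial_A-\pi_{A'}\bar y^{A'},\qquad \bar\omega^{A'}\bar\partial_{A'}+\bar\pi_Ay^A$$

commute with this equation. They reduce to (5.4) at $\bar y=0$, and to (B.4) at $y=0$. Therefore

$$[\mathsf l_1,\mathsf r_2]=\langle\zeta_2,\zeta_1\rangle,\qquad [\mathsf l_1,\mathsf l_2]=[\mathsf r_1,\mathsf r_2]=0, \tag{5.5}$$

on shell and up to gauge transformations. Section 6.2 shows that the field equations are not needed here unless a scalar is involved.

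### 5.2 Supermultiplets

Fix $N$ and $n_0\in\mathbb Z$. For $0\leq q\leq N$, take a field of rank $n_0+q$ with values in $\Lambda^q\mathbb C^N$. This is the content of a general massless $N$-extended multiplet together with its CPT conjugate. Self-conjugate multiplets therefore appear twice.

Let $\theta^I$ be the matrices of exterior multiplication on $\Lambda\mathbb C^N$. The supersymmetry transformations are

$$\delta Z=\epsilon_I\,Q^I_\zeta Z-\bar\epsilon^I\,\bar Q_{I\zeta}Z,\qquad Q^I_\zeta=\mathsf r_\zeta\,\theta^I,\qquad \bar Q_{I\zeta}=\mathsf l_\zeta\,\theta_I^\dagger, \tag{5.6}$$

with constant anticommuting parameters $\epsilon_I$. Equation (5.5) gives $\{Q,Q\}=\{\bar Q,\bar Q\}=0$ and

$$\{\bar Q_{J1},Q^I_2\}=\delta^I_J\,\mathsf l_1\mathsf r_2-\langle\zeta_2,\zeta_1\rangle\,\theta^I\theta_J^\dagger . \tag{5.7}$$

This is the oscillator realization of $su(2,2|N)$ [18]. By (5.4), $\mathsf l_1\mathsf r_2$ acts on $\phi$ as

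$$i\,\omega_1^A\bar\omega_2^{A'}\nabla_{AA'}+(\bar\pi_{2A}y^A)(\omega_1^B\partial_B)+\bar\pi_{2A}\omega_1^A . \tag{5.8}$$

For $\lambda=0$, the twistors with $\pi=0$ give the Poincaré supersymmetries. For $N=1$ and $n_0=4$, (5.2) and (5.3) are then the algebraic and first-order rules of [4], up to normalizations. For the other multiplets $(s,s+\frac12)$ with integer $s$, they have the form conjectured there.

For $\lambda>0$, the twistors with $\rho\zeta=\zeta$ are the Killing spinors, and (2.3) is antisymmetric on them. The anticommutator of two operators $Q^I_\zeta+\bar Q_{I\zeta}$ is then

$$\delta^{IJ}(\mathsf l_1\mathsf r_2+\mathsf l_2\mathsf r_1)-\langle\zeta_1,\zeta_2\rangle(\theta^I\theta_J^\dagger-\theta^J\theta_I^\dagger).$$

By (5.8), the first bracket is $i$ times the Lie derivative along the Killing vector $\omega_1\bar\omega_2+\omega_2\bar\omega_1$. The second is an $so(N)$ rotation. These operators generate $osp(N|4)$.

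### 5.3 The infinite tower

Take now one field $Z_n$ of every rank $n\in\mathbb Z$, and impose

$$Z_{-n}=(-1)^{n(n-1)/2}\,\overline{Z_n}\qquad(n\geq0). \tag{5.9}$$

Each spin $0,\frac12,1,\dots$ then occurs once. The transformations

$$\delta Z=i\epsilon\,(\mathsf l_\zeta+\mathsf r_\zeta)Z, \tag{5.10}$$

with $\epsilon$ real and anticommuting, preserve (5.9) (Appendix B). By (5.5), the eight real operators $\mathsf l_\zeta+\mathsf r_\zeta$ obey canonical commutation relations with the nondegenerate form $\operatorname{Im}\langle\zeta_1,\zeta_2\rangle$. Their anticommutators therefore span $sp(8,\mathbb R)$, and the transformations (5.10) generate $osp(1|8)$.

## 6. Action

### 6.1 Substitution

We insert (4.5) in (3.1), with $X=X[Z]$. The two terms of (3.2) have grades $m$ and $0$, so that

$$\Gamma\mathbf R=\mathbf D(X-X^\rho).$$

This form is closed, and hence $W_t$ and $u$ drop out. For spatial one-forms, two integrations by parts give

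$$\int dt\wedge(\dot U,\mathbf DV)=-\int dt\wedge(\mathbf DU,\dot V), \tag{6.1}$$

and the same holds for $\langle\,,\rangle$. Because $(\,,)$ is symmetric, the terms $(\dot X,\mathbf DX)$ and $(\dot X^\rho,\mathbf DX^\rho)$ integrate to zero. The two cross terms contribute equally, and

$$I_s=i\int dt\wedge(\mathbf DX^\rho,\dot X)=i\int dt\wedge\langle\mathbf DX,\dot X\rangle . \tag{6.2}$$

The conjugation $\rho$ has disappeared. By Section 4.4, the remaining expression depends only on the conformal class of the metric and on the foliation.

To express it through $Z$, consider more generally

$$B_n(Z',Z)=i\int dt\wedge\langle\mathbf DX[Z'],\dot X[Z]\rangle .$$

This form is defined for all $\lambda$ and all $n\geq3$, and it is Hermitian by (6.1). Put $F'=F[C[Z']]$. Two elements of grade $m\geq1$ are orthogonal, so $B_n=i\int\langle F',DX\rangle$.

Only the grade-zero part $\nabla X_0+\sigma X_1$ of $DX$ contributes to this integral. The term $\sigma X_1$ drops out because $\sigma F'=0$. A component of $X_0$ along $dt$ drops out because $\mathbf D\mathbf F'=0$. Finally, the part of $\nabla X_0$ along $\bar H$ is

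$$i\bar H^{C'A'}\nabla_{CC'}Z^C{}_{A'}{}^{B_1'\dots B_m'}w_{B_1'}\cdots w_{B_m'}.$$

Using (2.1), we obtain

$$\boxed{\ S_s[Z]=B_{2s}(Z,Z),\qquad B_n(Z',Z)=i\int\mathrm v\ \overline{C[Z']}_{A_1'\dots A_n'}\,\nabla^{AA_1'}Z_A{}^{A_2'\dots A_n'}.\ } \tag{6.3}$$

The action is real, local and manifestly invariant under $Z\to e^{i\alpha}Z$. It resembles the chiral action of [19], in which the place of $\overline{C[Z]}$ is taken by an independent field.

On the slices of Section 4.4 it becomes, for any $\Lambda$ and up to a positive factor,

$$S_s=\int dt\,d^3x\ (CZ)^\dagger\,(i\partial_t-p_1)Z . \tag{6.4}$$

This is the Minkowski action of [5, 6] in two-component notation. Let $\Pi_\pm$ project on the helicities $\pm s$. Then (4.8) reads $C=(2k)^{n-1}(\Pi_++(-1)^{n-1}\Pi_-)$. The bosonic energy and the fermionic kinetic form are nonnegative, so all spins enter with the physical sign.

### 6.2 Equations of motion

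By Hermiticity, $\delta S_s=B_n(Z,\delta Z)+\text{c.c.}$ One integration by parts in (6.3) shows that the Euler–Lagrange equation is (2.9) for $\phi=C[Z]$. By Section 4.3, the actions (2.6) and (6.3) have the same solutions modulo gauge transformations.

Next consider the equation

$$\nabla^{A(A_1'}Z_A{}^{A_2'\dots A_n')}=0 \tag{6.5}$$

for the representative $Z_A{}^{A_2'\dots A_n'}=t_{AB'}z^{B'A_2'\dots A_n'}$. Its symbol at a covector $\xi$ is the matrix $\xi^{AA'}t_{AB'}$, averaged over the indices of $z$. In a frame adapted to the slice, this matrix is Hermitian, and it is a positive multiple of the identity for $\xi=dt$. The system is therefore symmetric hyperbolic and has local solutions for arbitrary initial data.

These solutions obey $B_n(Z',Z)=0$ for all $Z'$, so they are on shell. Every prepotential on a slice is thus locally the initial value of a solution. This has two consequences.

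- The constraints (3.2) are complete.
- If $T$ contains no time derivative and $C[TZ]=0$ on shell, then $C[TZ]=0$ identically. In particular, (5.5) holds off shell, up to gauge transformations, whenever no scalar occurs as an initial, intermediate or final field.

### 6.3 Symmetries

Insert $\mathsf r_\zeta Z$ in (6.3). The term in which the derivative acts on $\bar\omega$ vanishes, because $\nabla^{A(A'}\bar\omega^{B')}=0$. In the other term, $\bar\omega$ is contracted with $\overline{C[Z']}$, which gives $\overline{C[\mathsf l_\zeta Z']}$ by the first formula of (5.4). Hence, without using any field equation,

$$B_{n+1}(Z',\mathsf r_\zeta Z)=B_n(\mathsf l_\zeta Z',Z). \tag{6.6}$$

Appendix B extends this identity to all $n\in\mathbb Z$. It is an identity between differential operators, so it holds for either statistics when the conjugated field is written on the left.

Let $B$ be the sum of the forms $B_n$ over any collection of fields, and let $S=B(Z,Z)$. Let $T$ be a polynomial in the operators $\mathsf l_\zeta$ and $\mathsf r_\zeta$, with constant matrix coefficients, that maps the collection to itself. By (6.6), $T$ has an adjoint $T^\#$. It is obtained by reversing products, exchanging $\mathsf l_\zeta$ with $\mathsf r_\zeta$ and taking the Hermitian conjugates of the matrices.

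Take $T$ of definite degree modulo two, and a constant parameter $\epsilon$ of the corresponding statistics. Then

$$\delta Z=(\epsilon\,T-\bar\epsilon\,T^\#)Z\qquad\Longrightarrow\qquad \delta S=B(\delta Z,Z)+B(Z,\delta Z)=0 . \tag{6.7}$$

Three cases answer the questions of [4].

*Supersymmetry.* For $T=Q^I_\zeta$, the action of every multiplet of Section 5.2 is invariant under $su(2,2|N)$. The transformations (5.6) are complex linear. The duality rotation of all the fields by one common phase therefore commutes with all $N$ supersymmetries. The restriction to a single supersymmetry noted in [4] does not arise when the whole multiplet is rotated in this way.

*Hypersymmetry.* For $\lambda=0$, $N=1$ and twistors with $\pi=0$, take $T=\mathsf r_1\mathsf r_2\mathsf l_3\,\theta$. The parameters $\epsilon\,\omega_3^A\bar\omega_1^{(A'}\bar\omega_2^{B')}$ span the $\gamma$-traceless vector-spinors. This is a supersymmetry of spin $3/2$, of the kind considered in [20], and it is present already for the spin-$(2,5/2)$ multiplet. Longer products give supersymmetries of every half-integer spin.

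*The tower.* For one field of each rank $n\in\mathbb Z$, the whole higher spin superalgebra generated by (5.5) leaves the action invariant. The transformations (5.10) are the case $T=\mathsf r_\zeta$ with an imaginary parameter, and they preserve (5.9). The action that contains each spin once is therefore invariant under $osp(1|8)$.

## 7. Comments and conclusions

We have obtained a local and manifestly duality invariant action for free massless supermultiplets of all spins, with or without a negative cosmological constant. The cosmological constant enters the relation (4.5) between the gauge field and its prepotential. It also determines which superconformal transformations are supersymmetries of the background. It can be removed from the action by a Weyl rescaling.

The Fronsdal action in flat space is not conformally invariant for $s\geq2$ [21], and the special conformal transformations of the potentials of [11] are singular at $\Lambda=0$. There is no conflict with (6.7), because $Z$ is not a local function of the Fronsdal field. Conformal symmetry, like duality, acts locally once the constraints are solved.

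The results have three limitations. First, they hold modulo surface terms, and boundary conditions in anti-de Sitter space may preserve only part of the symmetry. Second, for fermions in de Sitter space the action (6.3) and its symmetries still exist, but we have not derived it from a Fang–Fronsdal action, because $\rho$ then defines no reality condition. Third, we have not treated interactions or partially massless fields.

## Appendix A. Technical derivations

### A.1 The cohomology of $\sigma$

Write $w_{A'}=t^B{}_{A'}u_B$. On a slice, the forms $e^{AB}=e^{AA'}t^B{}_{A'}$ are symmetric and form a coframe, and $\sigma=ie^{AB}u_B\partial_A$. The three commuting operators $u_{(A}\partial_{B)}$ span the nilradical of a parabolic subalgebra of $sp(4,\mathbb C)$ with Levi factor $gl(2)$. The operator $\sigma$ is the Lie algebra differential of this nilradical, with coefficients in the irreducible module $V_m$.

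Kostant's theorem [15] identifies the cohomology with the sum of those $gl(2)$-components of the cochains whose weight, shifted by the Weyl vector, has the same length as the shifted highest weight of the module. In orthonormal coordinates, the highest weight of $V_m$ is $(\frac m2,\frac m2)$ and the Weyl vector is $(\frac32,\frac12)$. For a component of form degree $r$, grade $j$ and rotation spin $J$, the condition is

$$(2j+2r-m-3)^2+(2J+1)^2=(m+1)^2+(m+3)^2 . \tag{A.1}$$

For $r=1,2$ one has $|2j+2r-m-3|\leq m+1$ and $2J+1\leq m+3$. Both bounds must therefore be attained. This forces $J=n/2$, with $j=0$ if $r=1$ and $j=m$ if $r=2$. Properties (a) and (b) follow.

The pull-backs of the $H^{AB}$ are a basis of two-forms on a spacelike slice. The component with $r=2$, $j=m$ and $J=n/2$ therefore consists of the forms $\mathbf F[\phi]$. No nonzero form of grade $m$ is $\sigma$-exact, which gives (c).

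### A.2 The raising formula

Let $Z$ be on shell with $n\geq2$. Take $\hat X$ from (4.7), and put $\beta=i\bar\omega_{B'}e^{BB'}\partial_B\phi$. Then $\tau\beta=0$. From (2.1), (2.9) and $\nabla\bar\omega^{B'}=-ie^{AB'}\bar\pi_A$, one finds

$$\sigma\beta=-(\bar\omega^{A'}w_{A'})\,F[\phi],\qquad \nabla\beta=2\bar\pi_AH^{AB}\partial_B\phi+i\bar\omega^{A'}H^{AB}\nabla_{AA'}\partial_B\phi .$$

Equation (2.9) also gives $\partial_A(y^C\nabla_{CA'}\phi)=(n+1)\nabla_{AA'}\phi$. Adding $D(\ell_\zeta\hat X)=\ell_\zeta F[\phi]$, we get

$$D(\ell_\zeta\hat X+\beta)=F\Big[(\bar\pi_Ay^A)\,\phi+\frac i{n+1}\bar\omega^{A'}y^A\nabla_{AA'}\phi\Big]. \tag{A.2}$$

The pull-back of $\ell_\zeta\hat X+\beta$ is thus normal. Its prepotential is $\mathsf r_\zeta Z$, because $\beta$ has positive grade. This proves (5.4). For $n=1$, the same computation applies with $\hat X=0$ and $F[\phi]=0$, and the prepotential of $\beta$ is then $\mathsf r_\zeta Z$.

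### A.3 Flat slices

Consider a Fourier mode with $k\neq0$. The gauge modes (4.4) span all helicities other than $\pm n/2$, and $C$ annihilates them.

Let $\chi$ be a plane wave solution of the Weyl equation, with $i\partial_t\chi=p\chi=\pm k\chi$. Choose a constant $\bar\omega$ with $p\bar\omega=\pm k\bar\omega$ at the same momentum. Then $Z=\mathsf r_\zeta^{\,n-1}\chi$ is on shell and has helicity $\pm n/2$. By (5.4), each application of $\mathsf r_\zeta$ multiplies the components of $\phi$ by $(i\partial_t+p)\bar\omega=\pm2k\bar\omega$. Hence $CZ=(\pm2k)^{n-1}Z$, which is (4.8).

To obtain (5.3), note that the grade-zero part of $\partial_\zeta X$ is $\pi_{A'}\partial X_0/\partial w_{A'}+\omega^A\partial_AX_1$. The first term gives the last term of (5.3). The second is algebraic in $\omega$, linear in the first derivatives of $Z$ and rotation covariant. It must therefore have the form

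$$\omega^B\big((ap_1+bp_2)Z\big)_{B(A_2\dots A_n)} .$$

For constant $\omega$, and in a basis in which $p$ is diagonal, the highest helicity component of $C[\mathsf l_\zeta Z]=\omega^A\partial_AC[Z]$ reads

$$(a+b)\,\omega^+Z_{++\dots+}+(b-a)\,\omega^-Z_{-+\dots+}=2\,\omega^+Z_{++\dots+}.$$

Thus $a=b=1$.

### A.4 Vanishing cosmological constant

For $\lambda>0$, reality means $W_j=\lambda^{j-m/2}(W_{m-j})^*$. Take the components with $j\geq m/2$ as the independent ones. Their curvatures and gauge transformations are polynomial in $\sqrt\lambda$.

The same is true of the action. After an integration by parts, its integrand is proportional to $\langle W,[\sigma+\lambda\tau,\Gamma]R\rangle$, and the commutator is nonzero only where $\Gamma$ jumps. The terms with $\sigma$ contain only grades $j\geq m/2$. In the terms with $\tau$, the lower grades produce one factor $\lambda^{-1}$, which cancels the explicit $\lambda$. Setting $\lambda=0$ gives the frame-like theory in Minkowski space ([13]; [11, Section 4]).

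Formula (4.6) is also polynomial in $\sqrt\lambda$ for $j\geq m/2$. That it solves the constraints, and that it turns the action into (6.3), are local identities. They extend to $\lambda=0$ by continuity along a family of anti-de Sitter metrics that tends to the flat metric, with the slices held fixed.

It remains the general solution at $\lambda=0$. Indeed, the Bianchi identity in grade $m$ still gives (3.3), so that $\phi=C[Z]$. The difference between $\mathbf W$ and (4.6) is then closed for the contracted connection, which is flat. It is therefore exact.

## Appendix B. Low spins and negative ranks

**Spin 1.** For $n=2$, $X$ is a complex one-form, and (6.3) reads

$$B_2=i\int\bar F'\wedge dX=i\int dt\wedge\big(\bar{\mathbf F}'\wedge\dot X+\bar F'_t\wedge\mathbf F\big). \tag{B.1}$$

For $Z'=Z$ this is the two-potential Maxwell action of [1]. The first term is Hermitian by (6.1). The second is Hermitian because $\bar F'\wedge F=0$. We define $(\mathsf l_\zeta Z)_A=\omega^BC[Z]_{AB}$.

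**Spin 1/2.** For $n=1$ we set $C[Z]_A=Z_A$, so that (6.3) is the Weyl action. The operator $\mathsf r_\zeta$ is given by (5.2), and the proof of (6.6) is unchanged. We define $\mathsf l_\zeta Z=\omega^AZ_A$.

**Spin 0.** For $n=0$ we set $C[Z]=Z$ and

$$B_0(Z',Z)=-\frac12\int\mathrm v\,\bar Z'(\Box-4\lambda)Z,\qquad (\mathsf r_\zeta Z)_A=\bar\pi_AZ+i\bar\omega^{A'}\nabla_{AA'}Z . \tag{B.2}$$

This is the conformally coupled scalar. In $\nabla^{AA'}(\mathsf r_\zeta Z)_A$, the two terms with first derivatives of $Z$ cancel by (2.2). Since $\nabla^{AA'}\bar\pi_A=-2i\lambda\bar\omega^{A'}$, one is left with

$$\nabla^{AA'}(\mathsf r_\zeta Z)_A=\frac i2\,\bar\omega^{A'}(\Box-4\lambda)Z . \tag{B.3}$$

This gives (6.6) for $n=0$.

**Negative ranks.** For fields of rank $-n$, define

$$\mathsf r_\zeta Z=\overline{\mathsf l_\zeta\bar Z}\quad(n\geq1),\qquad \mathsf l_\zeta Z=-\overline{\mathsf r_\zeta\bar Z}\quad(n\geq0). \tag{B.4}$$

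On commuting arguments, set $B_{-n}(Z',Z)=(-1)^n\,\overline{B_n(\bar Z',\bar Z)}$, which agrees with (B.2) at $n=0$. For anticommuting fields the sign is absorbed by reordering, so that $B_{-n}(Z,Z)=S_{n/2}[\bar Z]$ in all cases. Equation (6.6) for $n\geq0$ then gives

$$B_{-n-1}(Z',\mathsf l_\zeta Z)=(-1)^n\,\overline{B_{n+1}(\bar Z',\mathsf r_\zeta\bar Z)}=(-1)^n\,\overline{B_n(\mathsf l_\zeta\bar Z',\bar Z)}=B_{-n}(\mathsf r_\zeta Z',Z).$$

By Hermiticity, this is (6.6) for the negative ranks.

**The reality condition.** Put $c_n=(-1)^{n(n-1)/2}$, so that $c_{n+1}=(-1)^nc_n=-c_{n-1}$. For $n\geq1$, equations (5.9), (5.10) and (B.4) give

$$\delta Z_{-n}=i\epsilon\,(-1)^nc_n\big(\overline{\mathsf r_\zeta Z_{n-1}}+\overline{\mathsf l_\zeta Z_{n+1}}\big)=c_n\,\overline{\delta Z_n}.$$

The last step moves $\epsilon$ past fields of parity $n+1$. Finally, $\delta Z_0=i\epsilon\,(\mathsf l_\zeta Z_1+\overline{\mathsf l_\zeta Z_1})$ is real. Hence (5.9) is preserved.
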